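# A second super Yangian of $osp(1|2)$, its finite-dimensional representations and a new solution of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $osp(1|2)$ has a second Yangian, with seven level one generators instead of five. It quantises the current algebra of $D(2,1;e^{2\pi i/3})$ twisted by an automorphism of order three. We give its Drinfel'd realisation, its coproduct and a Poincaré–Birkhoff–Witt theorem. All its finite-dimensional irreducible representations are classified: they are labelled by polynomials whose root multiplicities obey Clebsch–Gordan conditions. A family of 18-dimensional representations yields a rational solution of the graded Yang–Baxter equation which is not of difference form.

## 1 Introduction

Drinfel'd's Yangian of a simple Lie algebra $\mathfrak g$ is generated by $\mathfrak g$ and by level one generators in the adjoint representation [Dr]. The coproduct of the latter is dictated by the embedding $\mathfrak g\subset\Lambda^2\mathfrak g$. For $\mathfrak g=osp(1|2)$, Arnaudon, Crampé, Frappat and Ragoucy obtained the Drinfel'd realisation of the Yangian $Y(osp(1|2))$, its cubic Serre relations and its quantum double [ACFR]. Its finite-dimensional irreducible representations were classified by Molev [Mo].

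Superalgebras allow a second mechanism. An automorphism may multiply the Casimir element by a root of unity, and the corresponding twisted current algebra is then a Lie superbialgebra [Na2]; see also [LS]. Involutions of $gl(n|n)$ lead in this way to Nazarov's queer and periplectic Yangians [Na1, Na2, St]. With $\omega=e^{2\pi i/3}$, the exceptional superalgebra $D(2,1;\omega)$ has such an automorphism of order three [Se, GP], and its fixed subalgebra is $osp(1|2)$. General theory provides an abstract quantisation [EK, Ge], but to our knowledge it has never been described.

In this paper we construct this quantum group, denoted $\mathcal Y$, and determine its finite-dimensional irreducible representations. For $\mathfrak g=osp(1|2)$, the module $\Lambda^2\mathfrak g$ has two irreducible components, of dimensions 5 and 7. The first one underlies $Y(osp(1|2))$ and the second one underlies $\mathcal Y$. The two Drinfel'd realisations are very close. Consider
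$$u^2+\lambda uv+v^2+u-v+\lambda .$$
For $\lambda=-2$, this polynomial governs the exchange relations of [ACFR], after a rescaling of the spectral parameter. For $\lambda=1$, it governs those of $\mathcal Y$. The cubic Serre relations are replaced by quartic ones. We prove that $\mathcal Y$ is a Hopf superalgebra with an explicit coproduct and a Poincaré–Birkhoff–Witt basis (Theorem 4.1).

The representation theory is of a new kind. The shifts of the spectral parameter are replaced by two rotations of order three, which generate a crystallographic group. Finite-dimensional irreducible modules are labelled by polynomials whose root multiplicities satisfy the Clebsch–Gordan conditions on every orbit of either rotation (Theorem 5.2). From a family of 18-dimensional modules we obtain a rational R-matrix which cannot be brought to difference form (Theorem 6.1). This R-matrix is constructed directly on modules; we do not construct a universal R-matrix for the quantum double of $\mathcal Y$.

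The closest earlier work concerns the untwisted case. The ordinary Yangian of $D(2,1;\alpha)$ is studied in [LZ], its 18-term character appears in [FJM], and its 18-dimensional R-matrix, of difference form, is computed in [DM]. Several of our tools are adapted from the literature. These are Levendorskii's reduction to finitely many relations [Le], shuffle algebras and wheel conditions [FO, En], $q$-characters [FR], and modules with a basis of order ideals [LY].

## 2 The twisted current superalgebra

Let $\mathfrak g=osp(1|2)$. The algebra $U(\mathfrak g)$ is generated by odd elements $e,f$ and an even element $h$. With $E=e^2$ and $F=f^2$, one has
$$\{e,f\}=h,\quad [h,e]=e,\quad [h,f]=-f,\quad [E,f]=-e,\quad [F,e]=f,\quad [E,F]=-h .$$
Weights are eigenvalues of $h$. Finite-dimensional $\mathfrak g$-modules are completely reducible. Up to parity, the irreducible ones are the $W_n$, $n\ge0$, with simple weights $-n,\dots,n$. On the weight zero vector of $W_2$ and of $W_3$, the element $fe$ acts by $-1$ and by $2$ respectively. We write $W=W_3$, with an even vector $J_0$ of weight zero, and put $J_k=e^kJ_0$. Then
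$$fJ_1=2J_0,\qquad fJ_2=-J_1,\qquad fJ_3=3J_2,\qquad J_4=0. \tag{2.1}$$

In the rest of this section, $[\ ,\ ]$ denotes the superbracket. Let $\mathfrak d$ be the contragredient Lie superalgebra with odd generators $x_j,y_j$ and Cartan generators $H_j=[x_j,y_j]$, $j\in\mathbb Z/3$, where
$$[H_j,x_j]=0,\qquad [H_{j+1},x_j]=-\omega^2x_j,\qquad [H_{j-1},x_j]=-\omega x_j .$$
This is $D(2,1;\omega)$, with three odd simple roots. We use the following facts from [Ka]. It is simple. Its positive roots are $\alpha_j$, $\alpha_i+\alpha_j$ ($i\ne j$) and $\alpha_0+\alpha_1+\alpha_2$, all of multiplicity one. Finally, $[\mathfrak d_\alpha,\mathfrak d_\beta]=\mathfrak d_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots.

Let $\sigma$ act on $\mathfrak d[t]$ by $j\mapsto j+1$ and $t\mapsto\omega t$. We denote by $\mathfrak a=\bigoplus_{k\geq0}\mathfrak a_k$ the fixed subalgebra, graded by the degree in $t$. It contains
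$$e_k=\sum_j\omega^{jk}x_jt^k,\qquad f_k=\sum_j\omega^{jk}y_jt^k,\qquad h_k=\sum_j\omega^{jk}H_jt^k .$$
Put $a_k=-2$ if $k\equiv1 \pmod 3$, and $a_k=1$ otherwise. Then
$$[h_k,h_l]=0,\quad [e_k,f_l]=h_{k+l},\quad [h_k,e_l]=a_ke_{k+l},\quad [h_k,f_l]=-a_kf_{k+l}. \tag{2.2}$$

In each $\mathfrak a_k$, the weights $-2,\dots,2$ of $h_0$ have multiplicity one. Hence $\mathfrak a_0=\mathfrak g$, and each $\mathfrak a_k$ is irreducible. Since $[f_0,[e_0,h_k]]=-a_kh_k$, we have $\mathfrak a_k\simeq W$ for $k\equiv1$, and $\mathfrak a_k\simeq W_2$ otherwise.

Let $E_k,F_k,X_k$ be non-zero vectors of weights $2,-2,3$ in $\mathfrak a_k$, the last one for $k\equiv 1$ only. We take $E_1=[e_0,e_1]$, and write $X=X_1$ and $D=\operatorname{ad}(-h_1/2)$. One has $\alpha_j(-h_1/2)=\omega^jt$. The root system then gives the following properties.

- $D$ kills $h_k$ and $X_k$, and is injective in weights $\pm1,\pm2$. Moreover $De_k=e_{k+1}$, $Df_k=-f_{k+1}$ and $DE_1=\frac12[e_1,e_1]$.
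- $[X,F_k]\ne0$ and $[X,f_k]\neq0$. If $3\mid k$, then $[X,h_k]\ne0$.
- $[X,e_1]=[E_1,e_1]=0$.

In particular $\mathfrak a$ is generated by $\mathfrak a_0$ and $\mathfrak a_1$. Let $\mathfrak f$ be the semidirect product of $\mathfrak g$ with the free Lie superalgebra on $W$.

**Proposition 2.1** *The map $J_0\mapsto-h_1/2$ identifies $\mathfrak a$ with the quotient of $\mathfrak f$ by the single relation $[J_0,J_3]=0$.*

**Proof:** The quotient $\mathfrak q$ surjects onto $\mathfrak a$. Counting weights gives $\Lambda^2W=W_6\oplus W_3\oplus W_2$. The weight 3 space is spanned by $[J_0,J_3]$ and $[J_1,J_2]$, and $fe$ maps the first vector to $2[J_0,J_3]-3[J_1,J_2]$. Hence $\mathfrak q_2=\mathfrak a_2$.

Let $n\ge3$ and assume $\mathfrak q_m=\mathfrak a_m$ for $m<n$. Let $K$ be the kernel of the map from $\mathfrak q_n=[\mathfrak a_1,\mathfrak a_{n-1}]$ to $\mathfrak a_n$. We write $\sim$ for proportionality.

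*Weight 2.* This weight space of $\mathfrak q_n$ is spanned by $DE_{n-1}$, $[X,f_{n-1}]$, $[e_1,e_{n-1}]$, $[E_1,h_{n-1}]$ and, if $n\equiv2$, $[f_1,X_{n-1}]$. The Jacobi identity gives
$$\begin{aligned}
[X,f_{n-1}]&=-D[X,f_{n-2}]\sim DE_{n-1},\\
[e_1,e_{n-1}]&\sim[e_1,[X,F_{n-2}]]=-[X,[e_1,F_{n-2}]]\sim[X,f_{n-1}],\\
[E_1,h_{n-1}]&=[E_1,[e_1,f_{n-2}]]=[e_1,[E_1,f_{n-2}]]\sim[e_1,e_{n-1}].
\end{aligned}$$
If $n\equiv2$, then $X_{n-1}\sim[X,h_{n-2}]$. So $[f_1,X_{n-1}]$ is a combination of $[X,f_{n-1}]$ and $[DE_1,h_{n-2}]=D[E_1,h_{n-2}]$. The weight space is therefore the line spanned by $[X,f_{n-1}]$.

*Weight 1.* The module $\mathfrak q_n$ is generated by $[X,\mathfrak a_{n-1}]$ under $\operatorname{ad}f_0$. By the previous step, its weight 1 space is spanned by $[X,F_{n-1}]$ and $\xi=[E_1,f_{n-1}]$. The first vector is proportional to $D[X,F_{n-2}]\sim De_{n-1}$. Put $\eta=[e_1,h_{n-1}]$. Modulo $\mathbb C\,De_{n-1}$,
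$$\xi=-[E_1,Df_{n-2}]\equiv[DE_1,f_{n-2}]=[e_1,[e_1,f_{n-2}]]=\eta .$$
Now let $z=[f_0,f_{n-2}]$. From (2.2) we get $[E_1,f_l]=a_{l+2}e_{l+1}$, and then
$$[E_1,z]=(1+a_n)h_{n-1},\qquad [e_1,z]=(2-a_{n-1})f_{n-1}.$$
Since $[E_1,e_1]=0$, it follows that $(1+a_n)\eta=(2-a_{n-1})\xi$. The two coefficients are always different, so $\xi\equiv0$. The weight 1 space is thus a line, and $K$ is a trivial module.

*Weight 0.* If $K\ne0$, then $\mathfrak a_{n-1}\simeq W$, and the $K$-component of the bracket is the invariant form on $W\otimes W$. This forces $[h_1,h_{n-1}]\ne0$ in $\mathfrak q$. Put $c_k=[e_k,f_{n-k}]$; this is unambiguous because $K$ has no weights $\pm1$. Apply $\operatorname{ad}h_1$ to $h_{n-1}=[e_k,f_{n-1-k}]$, and $\operatorname{ad}h_{n-1}$ to $h_1=[e_0,f_1]$. As $a_{n-1}=-2$, we find
$$[h_1,h_{n-1}]=-2(c_{k+1}-c_k)\quad(0\le k<n),\qquad [h_{n-1},h_1]=-2(c_{n-1}-c_0).$$
Hence $n[h_1,h_{n-1}]=0$, a contradiction. ∎

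## 3 The Drinfel'd realisation of $\mathcal Y$

From now on, $[\ ,\ ]$ and $\{\ ,\ \}$ denote the commutator and the anticommutator. We introduce two rotations of order three, $\rho_\pm z=\omega^{\pm1}z+\omega^{\mp1}$, and the functions
$$\zeta(u,v)=u^2+uv+v^2+u-v+1=(u-\rho_+v)(u-\rho_-v),$$
$$g(u,z)=\frac{\zeta(u,z)}{\zeta(z,u)}=\frac{(u-\rho_+z)(u-\rho_-z)}{(u-\rho_+^{-1}z)(u-\rho_-^{-1}z)} .$$
At $u=\infty$, one has the expansion
$$g(u,z)=1+2\sum_{k\ge0}\bigl(a_kz^k+\text{lower powers of }z\bigr)u^{-k-1}. \tag{3.1}$$
For a polynomial $p=\sum p_kz^k$, we write $e[p]=\sum p_ke_k$, and similarly $f[p]$ and $h[p]$.

**Definition 3.1** *Let $\mathcal Y$ be the associative superalgebra generated by odd elements $e_k,f_k$ and even elements $h_k$ ($k\ge0$). With $h(u)=1+2\sum_k h_ku^{-k-1}$, the defining relations are*
$$[h_k,h_l]=0,\qquad\{e_k,f_l\}=h_{k+l}, \tag{3.2}$$
$$h(u)\,e[p]=e[g(u,\cdot)\,p]\,h(u),\qquad h(u)\,f[p]=f[g(u,\cdot)^{-1}p]\,h(u), \tag{3.3}$$
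$$\begin{aligned}
\{e_{k+2},e_l\}+\{e_{k+1},e_{l+1}\}+\{e_k,e_{l+2}\}+\{e_k,e_l\}&=[e_{k+1},e_l]-[e_k,e_{l+1}],\\
\{f_{k+2},f_l\}+\{f_{k+1},f_{l+1}\}+\{f_k,f_{l+2}\}+\{f_k,f_l\}&=[f_k,f_{l+1}]-[f_{k+1},f_l],
\end{aligned} \tag{3.4}$$
*and the quartic Serre relations*
$$[\{e_0,e_1\},e_0^2]=2e_0^4,\qquad[f_0^2,\{f_0,f_1\}]=2f_0^4 . \tag{3.5}$$

Let $\widetilde{\mathcal Y}$ be the algebra defined by (3.2) and (3.3) alone. Both algebras have an anti-involution $*$, without signs, which exchanges $e_k$ and $f_k$ and fixes $h_k$. We write $e,f,h$ for $e_0,f_0,h_0$; these satisfy the relations of $\mathfrak g$. The element $T=\frac12(h_0^2-h_1)$ satisfies
$$[T,e_k]=e_{k+1},\qquad[T,f_k]=-f_{k+1},$$
so that $e,f,T$ generate the algebra.

For $\psi\in1+u^{-1}\mathbb C[[u^{-1}]]$, put $M(\psi)=\bigoplus_n\mathbb C[z_1,\dots,z_n]$. We call $n$ the level, and identify $z_1^{k_1}\cdots z_n^{k_n}$ with $f_{k_1}\cdots f_{k_n}v$, where $v$ is even. Let $h(u)$ act by multiplication by $\psi(u)\prod_i g(u,z_i)^{-1}$, and let
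$$e[p]\,Q=\frac12\sum_{i=1}^n(-1)^{i-1}\operatorname{Res}_z\,p(z)\psi(z)\,Q(z_1,\dots,z_{i-1},z,z_i,\dots,z_{n-1})\prod_{j=i}^{n-1}g(z,z_j)^{-1}. \tag{3.6}$$
Here $\operatorname{Res}_z$ is the coefficient of $z^{-1}$ in the expansion at infinity. Relations (3.2) and (3.3) are immediate, and $M(\psi)$ is the Verma module of $\widetilde{\mathcal Y}$.

Let $\langle x\rangle$ be the coefficient of $v$ in $xv$. One has $\langle x^*\rangle=\langle x\rangle$. The irreducible quotient $L(\psi)$ is the quotient of $M(\psi)$ by the radical of the form $(xv,yv)=\langle x^*y\rangle$.

**Proposition 3.2** *For every $\psi$, the module $L(\psi)$ is a $\mathcal Y$-module.*

**Proof:** Let $\operatorname{Sh}Q$ be the antisymmetrisation of $Q\prod_{i<j}\zeta(z_j,z_i)$. The kernel of $\operatorname{Sh}$ is a two-sided ideal of the free algebra on the $f_k$. Formula (3.6) gives
$$\operatorname{Sh}(e[p]Q)=\frac12\operatorname{Res}_z\frac{p(z)\psi(z)\,(\operatorname{Sh}Q)(z,z_1,\dots,z_{n-1})}{\prod_j\zeta(z,z_j)} . \tag{3.7}$$
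So this kernel is a proper submodule of $M(\psi)$. Its elements act by zero on $L(\psi)$, and so do their images under $*$. It remains to see that the relations on the $f_k$ lie in the kernel.

Those in (3.4) are products of $\zeta(z_1,z_2)$ with symmetric polynomials, so they do. Since $\zeta(u,v)-\zeta(v,u)=2(u-v)$, the image of the Serre relation is a multiple of
$$\Phi=\sum_{I}\Bigl(\sum_{i\in I}z_i-\sum_{j\notin I}z_j-2\Bigr)\prod_{i\in I,\,j\notin I}\frac{\zeta(z_i,z_j)}{z_i-z_j},$$
where $I$ runs over the two-element subsets of $\{1,2,3,4\}$.

This is a symmetric polynomial of total degree at most 5, and of degree at most 3 in each variable. It is even, because $\zeta(-v,-u)=\zeta(u,v)$. In terms of the elementary symmetric functions $m_i$, it is therefore a combination of
$$1,\quad m_2,\quad m_1^2,\quad m_2^2,\quad m_1^2m_2,\quad m_1m_3,\quad m_4 .$$

If $z_2=\rho_+z_1$ and $z_3=\rho_+z_2$, every term of $\Phi$ vanishes. On this locus
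$$m_1=c+y,\qquad m_2=cy-1,\qquad m_3=b-y,\qquad m_4=by,$$
where $c$ is a constant with $c^2=-3$, while $b=z_1z_2z_3$ and $y=z_4$ are arbitrary. The dependence on $b$ excludes $m_1m_3$ and $m_4$. The coefficient of $y^3$ then excludes $m_1^2m_2$.

Next take $z_2=\rho_+z_1$, $z_3=\rho_-z_2$ and $z_4=\rho_+z_3$. Only $I=\{1,2\}$ can contribute. Its first factor vanishes, since $z_3=z_1+2\omega$ and $z_4=z_2+2\omega^2$. On this line $m_2=3\omega z_1^2+O(z_1)$, which excludes $m_2^2$. Finally $1,m_2,m_1^2$ are independent on the first locus, so $\Phi=0$. ∎

## 4 The Hopf structure

We filter $\mathcal Y$ by $\deg e_k=\deg f_k=\deg h_k=k$, and write $\square x=x\otimes1+1\otimes x$.

**Theorem 4.1** *(i) The associated graded algebra of $\mathcal Y$ is $U(\mathfrak a)$.*

*(ii) $\mathcal Y$ is a Hopf superalgebra, in which $e$, $f$ and $h$ are primitive and*
$$\Delta(T)=T\otimes1+1\otimes T-2\,f\otimes e+2\,f^2\otimes e^2. \tag{4.1}$$
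*Its antipode is an involution.*

**Proof:** The first step is to present $\mathcal Y$ as a quotient of $\mathcal F=U(\mathfrak f)$. In $\mathcal Y$, put
$$J_0=T+fe-FE,\qquad E_1=\{e,e_1\},\qquad X=[E,e_1]+e^3 . \tag{4.2}$$
The vectors $J_k=(\operatorname{ad}e)^kJ_0$ are
$$J_1=-e_1+he-fE,\qquad J_2=-E_1+(h-1)E,\qquad J_3=-X, \tag{4.3}$$
and $J_4=[E_1,E]-2E^2$, which vanishes by (3.5). Since $J_0^*=J_0$, we also have $(\operatorname{ad}f)^4J_0=0$. Moreover
$$\{f,J_1\}=-h_1+(h^2+fe)-(2FE-fe)=2J_0 .$$
A weight zero vector with these three properties generates a module of dimension at most 7, which is thus a quotient of $W$. We obtain a surjection $\mathcal F\to\mathcal Y$.

In $\mathcal F$, we define $T$, $E_1$ and $X$ by (4.2), with $e_1=[T,e]$ and $e_2=[T,e_1]$. Then (4.3) holds in $\mathcal F$ as well. Expanding both sides shows that
$$r:=[T,X]-3\,ee_1e=\bigl[e,\ \{e_2,e\}+e_1^2+e^2-[e_1,e]\bigr].$$
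By (3.4) with $k=l=0$, the element $r$ vanishes in $\mathcal Y$.

The second step is to show that $\mathcal F/(r)$ is a Hopf superalgebra. The module $\Lambda^2\mathfrak g$ has dimension 12 and contains the weight 3, so the kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$ is a copy of $W$. Let $\delta:W\to\Lambda^2\mathfrak g$ be the embedding with
$$\delta(J_0)=F\otimes E-E\otimes F-f\otimes e-e\otimes f .$$
We make $\mathcal F$ a Hopf superalgebra by taking $\mathfrak g$ primitive and putting $\Delta(w)=\square w+\delta(w)$ for $w\in W$. The antipode is $-1$ on $\mathfrak g$ and on $W$, so it is an involution. One finds successively
$$\begin{aligned}
\Delta T&=\square T+\theta,&\theta&=-2f\otimes e+2F\otimes E,\\
\Delta e_1&=\square e_1+\eta,&\eta&=2h\otimes e-2f\otimes E,\\
\Delta X&=\square X+3\xi,&\xi&=e\otimes E-E\otimes e .
\end{aligned}$$
By (2.1), we have $\{e,X\}=0$, $\{f,X\}=-3J_2$ and $[F,X]=3J_1$. Hence
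$$\begin{aligned}
[\theta,\square X]&=-6J_2\otimes e+6J_1\otimes E,\\
[\square T,\xi]&=e_1\otimes E+e\otimes E_1-E_1\otimes e-E\otimes e_1,\\
[\theta,\xi]&=2(2fE-e)\otimes E+2f\otimes E^2 .
\end{aligned}$$
With (4.3), this gives $\Delta[T,X]=\square[T,X]+3\Omega+3\Omega'$, where
$$\begin{aligned}
\Omega&=E_1\otimes e+e\otimes E_1-e_1\otimes E-E\otimes e_1,\\
\Omega'&=-2(h-1)E\otimes e+2\bigl((h-1)e+fE\bigr)\otimes E+2f\otimes E^2 .
\end{aligned}$$
On the other hand, direct multiplication gives
$$\square e\cdot\square e_1\cdot\square e=\square(ee_1e)+\Omega,\qquad\square e\cdot\eta\cdot\square e=\Omega' .$$
Thus $r$ is primitive, and $(r)$ is a Hopf ideal.

The final step is the Poincaré–Birkhoff–Witt property. The leading term of $r$ is $-[J_0,J_3]$. Proposition 2.1 therefore yields surjections
$$U(\mathfrak a)\longrightarrow\operatorname{gr}\bigl(\mathcal F/(r)\bigr)\longrightarrow\operatorname{gr}\mathcal Y .$$
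Both assertions follow once the composite is shown to be injective.

Suppose that $\bar x$, of degree $d$, is in its kernel. Then $\bar x$ is the leading part of a polynomial $x$ in $e,f,T$ which vanishes in $\mathcal Y$. Let $y$ be a word in the $e_k$, and $y'$ a word in the $f_k$. By Proposition 3.2, $\langle yxy'\rangle=0$ for all $\psi$.

This quantity is a polynomial in the eigenvalues $\lambda_k$ of the $h_k$ on $v$, and it is computed by means of (3.2) and (3.3). Give $\lambda_k$ the degree $k$. By (3.1), the leading parts of these relations are (2.2). So the component of degree $d+\deg y+\deg y'$ is the corresponding coefficient of $y\bar xy'$ in a highest weight $\mathfrak a$-module. Hence $\bar x$ kills every irreducible highest weight $\mathfrak a$-module.

Now evaluate $\mathfrak a$ in the adjoint representation of $\mathfrak d$ at non-zero points $t_1,\dots,t_N$ with distinct cubes. Since $\mathfrak a\to\mathfrak d^{\oplus N}$ is onto, the tensor product is an irreducible highest weight module. By continuity, $\bar x$ kills these tensor products for all values of the $t_i$. Their common annihilator is a bi-ideal of $U(\mathfrak a)$ which meets $\mathfrak a$ trivially. A non-zero coideal of $U(\mathfrak a)$ contains a non-zero primitive element, so $\bar x=0$. ∎

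**Remark 4.1** A cobracket of degree $-1$ on $\mathfrak a$ vanishes on $\mathfrak g$. It is thus determined by a $\mathfrak g$-map $W\to\Lambda^2\mathfrak g$, which must be a multiple of $\delta$. Up to normalisation, $\mathcal Y$ quantises the only non-zero structure of this kind. The relation $r=0$ is forced as well: since $r$ is primitive of weight 3, it vanishes in any Hopf quotient of $\mathcal F$ whose primitive elements lie in $\mathfrak g$.

## 5 Finite-dimensional representations

### 5.1 The classification

By a divisor we mean a finitely supported function $A:\mathbb C\to\mathbb Z_{\ge0}$. We put $g_A(u)=\prod_zg(u,z)^{A(z)}$.

**Definition 5.1** *A divisor $A$ is admissible if, for every $z\in\mathbb C$ and each sign $\epsilon$, the three integers*
$$A(z),\qquad A(\rho_\epsilon z),\qquad A(\rho_\epsilon^2z)$$
*have an even sum and satisfy the triangle inequalities.*

**Theorem 5.2** *Up to parity, every finite-dimensional irreducible $\mathcal Y$-module is some $L(\psi)$. The module $L(\psi)$ is finite-dimensional if and only if*
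$$\psi(u)^2=g_A(u)=\frac{P(\rho_+^{-1}u)\,P(\rho_-^{-1}u)}{P(\rho_+u)\,P(\rho_-u)},\qquad P(u)=\prod_z(u-z)^{A(z)},$$
*for an admissible divisor $A$. This is a bijection between admissible divisors and finite-dimensional irreducible modules up to parity.*

The first assertion follows by taking a joint eigenvector of the $h_k$ of maximal weight. By (3.1), the coefficients of $\log g_A$ determine the power sums of $A$, so $g_A$ determines $A$. The criterion is proved in Sections 5.2 and 5.4, after some notation.

By (3.1) again, multiplication by $\sum_iz_i^k$ on $M(\psi)$ is the action of a polynomial $P_k$ in the $h_l$. It satisfies $[P_k,f[p]]=f[z^kp]$ and $[P_k,e[p]]=-e[z^kp]$. If level $n$ of $L(\psi)$ is finite-dimensional, it splits into generalised eigenspaces labelled by divisors $B$ of degree $n$. We call these divisors the *states* of $L(\psi)$. The corresponding eigenvalue of $h(u)$ is $\psi_B=\psi/g_B$.

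A *zigzag* is a sequence $(z_k,\epsilon_k)_{k\in\mathbb Z}$, up to a shift of the index, with $z_{k+1}=\rho_{\epsilon_k}z_k$ and $\epsilon_{k+1}=-\epsilon_k$. Since $\rho_{-\epsilon}\rho_\epsilon z=z+2\omega^\epsilon$, its points form two arithmetic progressions, with steps $2\omega$ and $2\omega^2$. This has two consequences.

- A zigzag visits at most one point twice, and no point three times.
- Two different zigzags have finitely many points in common.

For a rational function $\phi$ and a divisor $B$, put
$$\Sigma_m(\phi)=\sum_{k\ge m}\operatorname{ord}_{z_k}\phi,\qquad C_m(B)=B(z_{m-1})+B(z_m)-B(\rho_{\epsilon_{m-1}}z_m).$$
We have
$$\operatorname{ord}_zg_B=\sum_\epsilon\bigl(B(\rho_\epsilon^{-1}z)-B(\rho_\epsilon z)\bigr), \tag{5.1}$$
which at $z=z_k$ equals $C_k(B)-C_{k+1}(B)$. Therefore
$$\Sigma_m(g_B)=C_m(B),\qquad\sum_{k\in\mathbb Z}\operatorname{ord}_{z_k}g_B=0. \tag{5.2}$$
A divisor $A$ is admissible exactly when all the $C_m(A)$, on all zigzags, are even and non-negative. In that case $g_A$ is the square of a rational function.

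### 5.2 Necessity

In this subsection, $L=L(\psi)$ is finite-dimensional. Let $T_v$ be the eigenvalue of $T$ on $v$, and let $\tau$ be the operator $T_v-T$ on level one. Since $f[p]v=p(\tau)fv$, we have
$$\psi=1+2\chi,\qquad\chi(u)\,v=e\,(u-\tau)^{-1}fv . \tag{5.3}$$
In particular $\psi$ is rational.

**Lemma 5.3** *The eigenvalue of $h(u)$ on the lowest weight space of $L$ is $\psi(u)^{-1}$. The module $L\bigl(\psi(-u)^{-1}\bigr)$ is also finite-dimensional.*

**Proof:** Conjugation by the Weyl element $n=\exp E\,\exp F\,\exp E$ sends $J_0$ to $-J_0$, $e$ to $\pm f$, and $f$ to $\mp e$. By (4.2), it sends $T$ to $-T-2fe+2FE$.

The lowest weight space is spanned by $v_-=n^{-1}v$, and $h[p]v_-=f\,p(T-T_{v_-})\,ev_-$. After conjugation, the eigenvalue of $h(u)$ on $v_-$ becomes
$$1-2\bigl\langle e\,(u-\tau+2fe)^{-1}f\bigr\rangle=1-\frac{2\chi}{1+2\chi}=\psi^{-1},$$
because $fe$ has rank at most one on level one.

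Next, $g(-u,-z)=g(u,z)^{-1}$. So $\widetilde{\mathcal Y}$ has the automorphism
$$h(u)\mapsto h(-u),\qquad e_k\mapsto(-1)^kf_k,\qquad f_k\mapsto(-1)^{k+1}e_k .$$
Twisting $L$ by it gives the second assertion. ∎

**Lemma 5.4** *Let $B$ be a state of $L$, and let $x$ be a point with $B(x)=0$ and $\zeta(x,x)\neq0$. If $\psi_B$ has a pole of order $r$ at $x$, then $B+r[x]$ is a state.*

**Proof:** On $L$ we have $e[p]=p(\operatorname{ad}T)e$ and $f[p]=p(-\operatorname{ad}T)f$, so $h(u)$ is rational. Let $e^x[p]$ and $f^x[p]$ be the components of these operators in the generalised eigenspaces of $\operatorname{ad}T$ with eigenvalues $x$ and $-x$. They depend only on a finite jet of $p$ at $x$. They shift states by $-[x]$ and by $+[x]$ respectively. They satisfy (3.3) and
$$\{e^x[p],f^x[q]\}=\tfrac12\operatorname{Res}_{u=x}p(u)q(u)h(u).$$

Let $w$ be an eigenvector of $h(u)$ belonging to $B$. It is killed by all the $e^x[p]$, since $B(x)=0$. Hence (3.6) and (3.7) hold for the action of these operators on $w$, with $\psi_B$ in place of $\psi$ and with residues at $x$. The factors $\zeta$ are now invertible power series. For a word $Q$ of length $r$ in the $f^x$, we get
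$$e^x[p_r]\cdots e^x[p_1]\,Q\,w=2^{-r}\operatorname{Res}_{z_r=x}\cdots\operatorname{Res}_{z_1=x}\frac{\operatorname{Sh}Q\ \prod_ip_i(z_i)\psi_B(z_i)}{\prod_{i<j}\zeta(z_i,z_j)}\ w .$$
Take $Q=\prod_i(z_i-x)^{i-1}$ and $p_i=(z-x)^{r-i}$. The lowest term of $\operatorname{Sh}Q$ at $x$ is a non-zero multiple of the Vandermonde determinant, and higher terms do not contribute. The residue is therefore non-zero, and $Qw\ne0$. ∎

Let $A$ be the state of the lowest weight vector. Lemma 5.3 gives $\psi^2=g_A$. By (5.2), $C_m(A)=2\Sigma_m(\psi)$ is even. It remains to prove that $\Sigma_m(\psi)\ge0$.

Assume first that the points $z_k$, $k\ge m$, are distinct and that none is fixed by $\rho_+$ or $\rho_-$. Suppose $\Sigma_m(\psi)<0$. Put $B_m=0$ and $B_{k+1}=B_k+r_k[z_k]$, where $r_k\ge0$ is the order of the pole of $\psi_{B_k}$ at $z_k$. By Lemma 5.4, all the $B_k$ are states. Since $C_{k+1}([z_k])=1$, we have
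$$\Sigma_{k+1}(\psi_{B_{k+1}})=\Sigma_k(\psi_{B_k})-\operatorname{ord}_{z_k}\psi_{B_k}-r_k\le\Sigma_k(\psi_{B_k}).$$
So $\Sigma_k(\psi_{B_k})<0$ for all $k\ge m$. But the sequence $B_k$ is eventually constant, and then $\Sigma_k(\psi_{B_k})=0$ for large $k$. This is a contradiction.

Assume next that the same hypothesis holds for the points $z_k$ with $k<m$. The points $-z_{-k}$ form a zigzag. The previous case, applied to $\psi(-u)^{-1}$, gives $\sum_{k<m}\operatorname{ord}_{z_k}\psi\le0$. By (5.2), this means $\Sigma_m(\psi)\ge0$.

A zigzag through a fixed point of $\rho_\pm$ visits it at two consecutive indices. As at most one point is repeated, one of the two cases applies unless $z_{m-1}=z_m$. In that last case $C_m(A)=A(z_m)\ge0$. Thus $A$ is admissible.

### 5.3 Explicit modules

An *edge of type $\epsilon$* is an arrow $z\to\rho_\epsilon z$ between two distinct points. A *fence* is a set of points and edges in which every point has exactly one edge of each type, except for finitely many *ends*, which have a single incoming edge. A *source* has two outgoing edges and a *sink* has two incoming edges. We require that there be finitely many sources and sinks, and that every point be reachable from a source.

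A fence has no oriented cycle, since $\rho_\mp\rho_\pm$ is a non-trivial translation. So the edges define a partial order on the set $\mathcal P$ of points which are not ends. We identify a finite order ideal $B\subset\mathcal P$ with a divisor. A point is *addable* or *removable* if adding it to $B$, or removing it, gives an ideal.

**Proposition 5.5** *Let $\psi$ be rational, with $\psi(\infty)=1$. Assume that its poles are the sources of a fence, that it vanishes at the sinks and ends and at no other point of the fence, and that these poles and zeros are simple. Then $L(\psi)$ has a basis $|B\rangle$ indexed by the finite order ideals of $\mathcal P$, with $h(u)|B\rangle=\psi_B(u)|B\rangle$.*

**Proof:** If a $\rho_\epsilon$-orbit meets $\mathcal P$, it has three points and contains exactly one edge $s\to s'$ of type $\epsilon$ of the fence. Its third point is not in $\mathcal P$. By (5.1), this orbit contributes to the order of $\psi_B$ the amounts $B(s')$ at $s$, $-B(s)$ at $s'$, and $B(s)-B(s')\ge0$ at the third point.

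So $\psi_B$ has no pole outside $\mathcal P$. At a point of $\mathcal P$ its order is:

- $-1$ plus the number of successors in $B$, at a source;
- $1$ minus the number of predecessors in $B$, at a sink;
- $B(\text{successor})-B(\text{predecessor})$, at any other point.

The poles of $\psi_B$ are thus simple, and they are exactly the addable and the removable points. Also, $g(z,y)$ is finite and non-zero for incomparable $z,y\in\mathcal P$.

Extend the partial order to a total order $\prec$, and put
$$f[p]|B\rangle=\sum_{z\text{ addable}}p(z)\prod_{y\in B,\ y\succ z}\bigl(-g(z,y)^{-1}\bigr)\ |B\cup z\rangle, \tag{5.4}$$
$$e[p]|B\rangle=\frac12\sum_{z\text{ removable}}p(z)\,(-1)^{\#\{y\in B\,:\,y\succ z\}}\operatorname{Res}_{u=z}\Bigl(\psi(u)\prod_{y\in B,\ y\prec z}g(u,y)^{-1}\Bigr)\ |B\setminus z\rangle . \tag{5.5}$$
Relations (3.3) are clear. Since $g(z,z)=1$, the diagonal part of $\{e[p],f[q]\}$ on $|B\rangle$ is half the sum of the residues of $pq\,\psi_B$, which is $h[pq]$.

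Adding $z$ and removing $z'\ne z$ is possible in both orders or in neither. The ratio of the two coefficients is $-g(z,z')^{-1}g(z',z)^{-1}=-1$ if $z\prec z'$, and it is $-1$ if $z\succ z'$. So the off-diagonal part vanishes, and we have a $\widetilde{\mathcal Y}$-module. It is irreducible, because the $\psi_B$ are distinct and the coefficients in (5.4) and (5.5) are non-zero. ∎

### 5.4 Sufficiency

Let $\psi^2=g_A$ with $A$ admissible. Then $\psi$ is rational, and $\Sigma_m(\psi)\ge0$ on every zigzag. We regard a multiple zero or pole as several simple ones, and let $N$ be the number of poles. Fix a zigzag $\ell$.

Since all the $\Sigma_m(\psi)$ are non-negative, each passage of $\ell$ through a pole can be matched injectively with a later passage through a zero. Join the matched poles and zeros. Recall that $\ell$ repeats at most one point, which cannot be both a pole and a zero. The connected components are therefore of three kinds:

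- a single zero;
- one pole with at most two zeros;
- one zero with two poles.

In each component, move one point freely. Let the others follow by the words in $\rho_\pm$ read along $\ell$. This gives a family $\psi^t$ with $\psi^0=\psi$. From each pole of $\psi^t$ draw its two outgoing half-zigzags, and stop each one at the matched zero if there is one.

We claim that, for generic $t$, the result is a fence. We must check that its points are distinct. This is clear for points in different components.

Within a component, the points are of the form $\gamma x$, where $\gamma$ lies in the group generated by $\rho_\pm$ and $x$ has trivial stabiliser. Consider the map $\gamma x\mapsto\gamma^{-1}(0)$. Since $\rho_\epsilon^{-1}(0)=-\omega^\epsilon$, it sends each zigzag to a straight line, traversed with a constant step in $\{-1,-\omega,-\omega^2\}$. The two zigzags through a point have different steps. This settles the components with one pole.

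For a zero with two poles, take the zero as origin and the two incoming steps $d_1,d_2$ as a basis. The third possible step is $-d_1-d_2$. Apart from the origin, the half-zigzags from one pole consist of points whose first coordinate is smaller than the second. For the other pole it is larger. The claim follows.

By Proposition 5.5, for generic $t$ the module $L(\psi^t)$ has a basis of eigenvectors with states $B(t)$, where $B$ runs over the ideals of a fixed poset. There are finitely many at each level. The form on $M(\psi^t)$ depends polynomially on $t$, so its rank cannot increase at $t=0$. The levels of $L(\psi)$ are therefore finite-dimensional.

Let $S^t$ be a symmetric polynomial in $n$ variables, depending polynomially on $t$, which vanishes at all the $B(t)$ of degree $n$. Then $(Q,S^tQ')=0$ for generic $t$, hence also for $t=0$. So every state of $L(\psi)$ is one of the divisors $B(0)$.

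In particular, the states of $L(\psi)$ are supported on the finitely many zigzags through the poles of $\psi$, with multiplicities at most $4N$. All the half-zigzags lying on $\ell$ have been stopped, and the other zigzags meet $\ell$ in finitely many points. So only finitely many points of $\ell$ occur in states. Since $\ell$ was arbitrary, there are finitely many states, and $L(\psi)$ is finite-dimensional. This completes the proof of Theorem 5.2. ∎

**Remark 5.1** The degree of $A$ is twice the highest weight. The only admissible divisor of degree two is $[1]+[-1]$, for which $\psi=(u+1)/(u-1)$. Up to parity, $\mathcal Y$ thus has exactly one irreducible module of dimension three, whereas $Y(osp(1|2))$ has a one-parameter family of them [ACFR]. The two Yangians are not isomorphic, even as algebras.

## 6 The R-matrix

For $j\in\mathbb Z/3$, put $x_j=1+\omega^js$ and $y_j=-1+\omega^js$. Then $\rho_\pm x_j=y_{j\pm1}$. For generic $s$, these six points form a fence: a hexagon with sources $x_j$ and sinks $y_j$. Let
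$$V(s)=L(\psi_s),\qquad\psi_s(u)=\frac{(u+1)^3-s^3}{(u-1)^3-s^3}.$$
The hexagon has $1,3,3,4,3,3,1$ ideals of sizes $0,\dots,6$. So $V(s)$ has dimension 18, and it restricts to $\mathfrak g$ as $W_3\oplus W_2\oplus W_2\oplus W_0$. Its matrices (5.4) and (5.5) are rational in $s$.

Take a second parameter $s'$, with points $x_j'$ and $y'_j$. Order the twelve points so that the sources come first. Let $\ell_z$ be the Lagrange polynomial which equals 1 at $z$ and vanishes at the other eleven points. For an ideal $B=\{z_1\prec\dots\prec z_k\}$ of the union of the two hexagons, put
$$\Theta|B\rangle=\Delta(f[\ell_{z_k}])\cdots\Delta(f[\ell_{z_1}])\,(v\otimes v)\ \in V(s)\otimes V(s'). \tag{6.1}$$
Here $\Delta(f[p])=p(-\operatorname{ad}\Delta T)(\square f)$ is given explicitly by (4.1). Let $\Theta'|B\rangle$ be the same expression in $V(s')\otimes V(s)$, and let $\mathsf P$ be the graded permutation.

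**Theorem 6.1** *The matrix $R(s,s')=\mathsf P\,\Theta'\,\Theta^{-1}$ is a well-defined rational function of $s$ and $s'$, with the following properties.*

*(i) $\mathsf PR(s,s')$ intertwines $V(s)\otimes V(s')$ with $V(s')\otimes V(s)$.*

*(ii) It satisfies $R_{21}(s',s)R_{12}(s,s')=1$ and the graded Yang–Baxter equation*
$$R_{12}(s_1,s_2)\,R_{13}(s_1,s_3)\,R_{23}(s_2,s_3)=R_{23}(s_2,s_3)\,R_{13}(s_1,s_3)\,R_{12}(s_1,s_2).$$

*(iii) It cannot be brought, even locally, to the form $\widetilde R(\varphi(s)-\varphi(s'))$ with $\varphi$ holomorphic, by a scalar factor and a gauge transformation $G(s)\otimes G(s')$ commuting with the weights.*

**Proof:** Consider two finite-dimensional modules with one-dimensional top weight spaces, and with data $\tau_i,\chi_i,\psi_i$ as in (5.3). On level one of their tensor product, (4.1) gives $\tau=\tau_1\oplus\tau_2+2f\otimes e$. Hence
$$(u-\tau)^{-1}\Delta(f)(v\otimes v)=\psi_2(u)\,(u-\tau_1)^{-1}fv\otimes v+v\otimes(u-\tau_2)^{-1}fv. \tag{6.2}$$
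Applying $\Delta(e)$ shows that $h(u)$ has the eigenvalue $1+2(\psi_2\chi_1+\chi_2)=\psi_1\psi_2$ on $v\otimes v$.

It follows that $L(\psi_{s_1}\cdots\psi_{s_n})$ is a subquotient of $V(s_1)\otimes\dots\otimes V(s_n)$. For generic parameters, the union of the $n$ hexagons is a fence. By Proposition 5.5, this subquotient has dimension $18^n$. So the tensor product is irreducible, and its isomorphism class does not depend on the order of the factors.

For $n=2$, formula (5.4) shows that $\Theta$ and $\Theta'$ are the isomorphisms from $L(\psi_s\psi_{s'})$ which send $v$ to $v\otimes v$. This proves that $R$ is well defined, and gives (i). In their braid form, both identities in (ii) compare two intertwiners between irreducible modules which agree on the highest weight vector. This proves (ii).

By (6.2), $\Theta$ and $\mathsf P\Theta'$ are triangular on level one, with determinants $\prod_j\psi_{s'}(x_j)$ and $\prod_j\psi_s(x'_j)$. The determinant of $R$ on level one is therefore
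$$I(s,s')=-\frac{(8-s^3+s'^3)^3+216\,s^3s'^3}{(8+s^3-s'^3)^3+216\,s^3s'^3}.$$
The denominator equals $\prod_{j,k}(2+\omega^js-\omega^ks')$, and it is coprime to the numerator. Once $R$ is normalised to fix $v\otimes v$, the function $I$ is unchanged by the transformations in (iii).

Suppose that $I$ is a function of $\varphi(s)-\varphi(s')$. Then
$$\partial_sI/\partial_{s'}I=-\varphi'(s)/\varphi'(s').$$
So $\varphi'$ is a non-zero rational function, and this identity holds everywhere. On the polar line $s'=s+2$ it gives $\varphi'(s)=\varphi'(s+2)$, so $\varphi'$ is constant. On the polar line $s'=\omega s+2$ it gives $\varphi'(s)=\omega\,\varphi'(\omega s+2)$, a contradiction. ∎
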